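\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\bP{{\mathbb P}}
\newcommand\AS{{\mathfrak S}}
\newcommand\BS{{\mathfrak B}}
\newcommand\CS{{\mathfrak C}}
\newcommand\fn{{\mathfrak n}}
\newcommand\cO{{\mathcal O}}
\newcommand\cM{{\mathcal M}}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\al{\alpha}
\newcommand\ov{\overline}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Nor}{N}
\DeclareMathOperator{\HH}{H}

\begin{document}

\title[Schubert polynomials, Segre classes, and log-concavity]
{Schubert polynomials of types B and C, Segre classes, and log-concavity}
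\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the type C Schubert polynomial of Billey and Haiman indexed by
any signed permutation $w$ is the generating function for the Segre numbers of
a flag of vector bundles on a smooth projective variety. This variety
compactifies the space of skew-symmetric matrices supported on the inversions
of $w$. It follows that the normalized Schubert polynomials of types B and C,
and in particular the normalized theta polynomials, are Lorentzian. We also
realize each type C Stanley function as the homology class of an irreducible
subvariety of a spinor variety, whose degree is the number of reduced words of
$w$.
\end{abstract}

\maketitle

\section{Introduction}

The Schubert polynomials of Billey and Haiman \cite{BH} represent the Schubert
classes on the flag manifolds of the classical groups. In type C, those which
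come from Grassmannians are the theta polynomials of Buch, Kresch, and
Tamvakis \cite{BKT}. Tamvakis \cite{T1} showed that theta polynomials share
much of the algebra of Schur polynomials: they form a basis for a ring of Weyl
group invariants, and they are quotients of alternating sums. Here we show
that theta polynomials, and indeed all Schubert polynomials of types B and C,
also share the Hodge-theoretic properties of Schur polynomials.

We begin with type A. A Schur polynomial $s_\la$ has two geometric meanings.
It represents a Schubert variety of \emph{codimension} $|\la|$, and its
coefficients are intersection numbers on a Schubert variety $X_\la$ of
\emph{dimension} $|\la|$. To state the second fact, let
$s_t(E):=c_t(E)^{-1}$ denote the Segre series of a vector bundle $E$, and let
$S$ be the tautological subbundle on the Grassmannian. Then
\begin{equation}
\label{schur}
s_\la(x_1,\ldots,x_n)=\int_{X_\la}s_{x_1}(S)\cdots s_{x_n}(S).
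\end{equation}
Let $\Nor$ be the linear operator which sends each monomial $x^\al$ to
$x^\al/\al!$. Huh, Matherne, M\'esz\'aros, and St.~Dizier \cite{HMMS} proved
that $\Nor(s_\la)$ is Lorentzian in the sense of Br\"and\'en and Huh
\cite{BrH}, a property which reflects the Hodge index theorem and can be read
off from (\ref{schur}). They conjectured the same for type A Schubert
polynomials, skew Schur polynomials, and Schur $P$-polynomials. See \cite{Zh}
for the skew case.

Our main result is an analogue of (\ref{schur}) for every element $w$ of the
hyperoctahedral group $W_n$. The type C Schubert polynomial $\CS_w(Z;X)$ is a
polynomial in $x_1,\ldots,x_n$ whose coefficients are combinations of Schur
$Q$-functions in $Z=(z_1,z_2,\ldots)$. Let $\fn_w$ be the space of
skew-symmetric matrices, with rows and columns indexed by $-n,\ldots,n$, which
are supported on the inversions of $w$ (Definition \ref{invdef}). The graph of
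such a matrix is a maximal isotropic subspace $\La$ of a quadratic space, and
the rows with index at least $a$ span a subspace $S_a\subset\La$. We construct
a tower of projective bundles $\cM_w$, containing $\fn_w$ as an open subset,
over which $\La$ and the $S_a$ extend to vector bundles. We then prove
(Theorem \ref{mainthm}) that
\begin{equation}
\label{main}
\CS_w(Z;X)=\int_{\cM_w}\ \prod_{j\geq 1}s_{z_j}(\La)\prod_{a=1}^n s_{x_a}(S_a).
\end{equation}
The variety $\cM_w$ does not come with a map to a Schubert variety of the
symplectic group. It is built from the Lie algebra $\mathfrak{so}_{2n+1}$ of
the dual group.

Equation (\ref{main}) implies that
\[
\Nor\bigl(\CS_w(z_1,\ldots,z_m;x_1,\ldots,x_n)\bigr)
\ \text{ is Lorentzian for all $w\in W_n$ and $m\geq 0$}
\]
(Theorem \ref{lorthm}). The same therefore holds for the type B Schubert
polynomials, the theta polynomials, and the Stanley functions of types B and
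C. Setting $X=0$ in (\ref{main}), we find that the coefficients of the Schur
$Q$-expansion of the Stanley function $F_w$ are the coefficients of the
homology class of the closure of $\fn_w$ in the spinor variety. In particular,
the number of reduced words of $w$ equals the degree of the projective variety
parametrized by the principal Pfaffians of the matrices in $\fn_w$ (Theorem
\ref{stanthm}).

The proof of (\ref{main}) has two steps. We show that its right hand side
obeys the divided difference recursions of type A, and we compute both sides
when $w_1>\cdots>w_n$. The recursion for the sign change is never checked on
$\cM_w$. In the second step, the raising operator expression familiar from
theta polynomials appears as a product of Segre series, one for each level of
the tower.

We mention the closest earlier work. Closures of coordinate spaces of
rectangular matrices in type A Grassmannians were studied by Liu \cite{Li} and
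Pawlowski \cite{Pa}. Magyar \cite{Mag} used Bott--Samelson towers to compute
type A Schubert polynomials as characters. The passage from intersection
numbers to Lorentzian polynomials follows \cite{BrH,HMMS}. The results of
\cite{ATZ} concern the degree polynomials of Richardson varieties, and those
of \cite{CLM} concern covolume polynomials; neither gives the Lorentzian
property of $\Nor(\CS_w)$. Theorem \ref{lorthm} contains the conjectures of
\cite{HMMS} on type A Schubert polynomials and Schur $P$-polynomials. To my
recollection, these two cases have been treated in recent preprints, the first
also by means of towers of projective bundles, and I claim no priority for
them.

The results have definite limits. They concern single polynomials of types B
and C, and Remark \ref{Drem} shows that a formula of the shape (\ref{main})
cannot hold in type D. They also do not give a counting rule for the Schubert
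structure constants, such as those recently found in type A \cite{La,HY}.

Section \ref{spC} recalls the Schubert polynomials and computes them for
decreasing signed permutations. The varieties $\cM_w$ are constructed in
Section \ref{invvar}, and (\ref{main}) is proved in Section \ref{ddseg}.
Section \ref{apps} contains the applications. All varieties are defined over
the complex numbers.

\section{Schubert polynomials of type C}
\label{spC}

\subsection{Preliminaries}
Set
\[
q(t)=\sum_{p\geq 0}q_pt^p:=\prod_{j\geq 1}\frac{1+z_jt}{1-z_jt},
\]
and let $\Gamma:=\Z[q_1,q_2,\ldots]$ be the ring of Schur $Q$-functions. The
element $q_p$ is called $c_p$ in \cite{T1}. We write $w\in W_n$ as
$(w_1,\ldots,w_n)$, with a bar denoting a minus sign. The simple reflections
are the sign change $s_0$ and the transpositions $s_i=(i,i+1)$, and
\begin{equation}
\label{length}
\ell(w)=\#\{i<k\ |\ w_i>w_k\}+\sum_{w_k<0}|w_k|.
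\end{equation}

For $i\geq 1$, let $s_i$ act on $\Gamma[X,Y]$ by exchanging $x_i$ and
$x_{i+1}$. Let $s_0$ act by $x_1\mapsto -x_1$ and
$q(t)\mapsto q(t)(1+x_1t)/(1-x_1t)$. Put
\[
\partial^x_0f:=\frac{f-s_0f}{-2x_1},\qquad
\partial^x_if:=\frac{f-s_if}{x_i-x_{i+1}}\quad(i\geq 1),
\]
and define $\partial_i^y$ by the same formulas with $y$ in place of $x$. We
use the double Schubert polynomials $\CS_w(Z;X,Y)$ of Ikeda, Mihalcea, and
Naruse \cite{IMN}, with each $y_j$ replaced by its negative. They satisfy
\begin{equation}
\label{dd}
\partial_i^x\CS_w=\CS_{ws_i}\ \text{ if }\ell(ws_i)<\ell(w),\qquad
\partial_i^y\CS_w=\CS_{s_iw}\ \text{ if }\ell(s_iw)<\ell(w).
\end{equation}
The Billey--Haiman polynomial is $\CS_w(Z;X):=\CS_w(Z;X,0)$. Its type B
counterpart is $\BS_w=2^{-s(w)}\CS_w$, where $s(w)$ is the number of negative
entries of $w$.

Expressions in the auxiliary variables $t_1,\ldots,t_n$ are always expanded as
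power series in $t_1/t_2,\ldots,t_{n-1}/t_n,t_n$, and $[t^d]$ denotes the
coefficient of $t_1^{d_1}\cdots t_n^{d_n}$. For the longest element
$w_0=(\ov{1},\ldots,\ov{n})$, the Pfaffian formula \cite[Thm.\ 1.2]{IMN}, in
the raising operator form used in \cite[\S 3.2]{T1}, states that
\begin{equation}
\label{top}
\CS_{w_0}=[t_1t_2^3\cdots t_n^{2n-1}]\ \prod_{j<k}\frac{1-t_j/t_k}{1+t_j/t_k}
\ \prod_{k=1}^n\Bigl(q(t_k)\prod_{a<k}(1+x_at_k)(1+y_at_k)\Bigr).
\end{equation}

\subsection{Decreasing signed permutations}
Call $w\in W_n$ \emph{decreasing} if $w_1>\cdots>w_n$. For such a $w$, set
$d_k:=k-1+\max(0,-w_k)$ and
\[
K_w(t):=\prod_{j<k}(1-t_j/t_k)\prod_{\substack{j<k\\ w_j+w_k<0}}(1+t_j/t_k)^{-1}.
\]
For $m\geq 1$, let
\[
\eta_{-m}(t):=\prod_{i<m}(1+y_it)\quad\text{and}\quad
\eta_m(t):=\prod_{i\leq m}(1-y_it)^{-1}.
\]
Formulas of the following kind are known in greater generality \cite{AF,T2}.
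We include a short proof, which uses left divided differences as in \cite{IM}.

\begin{prop}
\label{decprop}
If $w\in W_n$ is decreasing, then
\begin{equation}
\label{deceq}
\CS_w(Z;X,Y)=[t^d]\ K_w(t)\prod_{k=1}^n
\Bigl(q(t_k)\,\eta_{w_k}(t_k)\prod_{a<k}(1+x_at_k)\Bigr).
\end{equation}
\end{prop}
\begin{proof}
For $w=w_0$ this is (\ref{top}). Consider two moves on decreasing elements:
\begin{itemize}
\item[(a)] replace an entry $-1$ by $1$, which takes $w$ to $s_0w$;
\item[(b)] replace entries $i$ and $-(i+1)$, where $i\geq 1$, by $i+1$ and
$-i$, which takes $w$ to $s_iw$.
\end{itemize}
Each move produces a decreasing element and, by (\ref{length}), lowers the
length by one. Every decreasing element other than $w_0$ is the result of a
move, as one sees from its least positive entry. By (\ref{dd}), it suffices
to follow the right hand side of (\ref{deceq}) under the operators
$\partial_i^y$.

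In case (a), let $w_k=-1$. The series $q(t)(1+y_1t)$ and $q(t)/(1-y_1t)$ are
fixed by the action of $s_0$ in the $y$ variables. Hence so is
$q(t_j)\eta_{w_j}(t_j)$ for every $j\neq k$, while
\[
\partial_0^y\,q(t_k)=t_k\,q(t_k)\,\eta_1(t_k).
\]
The factor $t_k$ lowers $d_k$ by one, and $K_{s_0w}=K_w$.

In case (b), let $w_j=i$ and $w_k=-(i+1)$, so that $j<k$. The series in
(\ref{deceq}) is the product of $(1+y_it_k)/(1-y_it_j)$ and a series symmetric
in $y_i,y_{i+1}$. We have
\[
\partial_i^y\,\frac{1+y_it_k}{1-y_it_j}
=\frac{t_k\,(1+t_j/t_k)}{(1-y_it_j)(1-y_{i+1}t_j)}.
\]
Thus $\eta_i(t_j)\eta_{-i-1}(t_k)$ becomes $\eta_{i+1}(t_j)\eta_{-i}(t_k)$,
the exponent $d_k$ drops by one, and $K_w$ becomes
$(1+t_j/t_k)K_w=K_{s_iw}$.
\end{proof}

\section{Inversion varieties}
\label{invvar}

\subsection{Preliminaries}
Write $s_t(E)=\sum_j s_j(E)t^j$. If $E$ has rank $e+1$, let
$\pi:\bP^\vee(E)\to M$ be the bundle of hyperplanes $H\subset E$, and let
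$\theta:=c_1(E/H)$. Then $\pi_*\theta^{e+j}=(-1)^js_j(E)$ by
\cite[\S 3.1]{F}. Equivalently, for any power series $g$,
\begin{equation}
\label{push}
\pi_*\,g(\theta)=[t^e]\ g(t)\,s_{-1/t}(E).
\end{equation}
We omit pullbacks from the notation.

\begin{lemma}
\label{forget}
Let $E'\subset E$ be a subbundle of rank $r\geq 1$ on a smooth variety. Let
$B$ be the variety of pairs of hyperplanes $H'\subset E'$ and $H\subset E$
with $H'\subset H$, let $\rho:B\to\bP^\vee(E)$ be the projection, and put
$\theta':=c_1(E'/H')$. Then
\[
\rho_*\bigl((\theta')^j\bigr)=\theta^j\quad\text{for $0\leq j<r$}.
\]
\end{lemma}
\begin{proof}
The variety $B$ is a projective bundle over $\bP^\vee(E')$. The locus $C$ in
$\bP^\vee(E)$ where $H\supset E'$ is empty or has codimension $r$. Over its
complement, $H'=H\cap E'$, so $\rho$ is an isomorphism and
$E'/H'\cong E/H$. The difference of the two sides is therefore a cycle class
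of codimension $j$ supported on $C$, and it vanishes for $j<r$.
\end{proof}

The conclusion of Lemma \ref{forget} persists after any flat base change of
$\rho$.

\subsection{The inversion space}
Let $V$ have basis $\{e_i,f_i\ |\ -n\leq i\leq n\}$, and give it the symmetric
bilinear form with $(e_i,f_j)=\delta_{ij}$ and $(e_i,e_j)=(f_i,f_j)=0$. The
\emph{rows} of a skew-symmetric matrix $(a_{ij})_{-n\leq i,j\leq n}$ are the
vectors
\[
v_i:=e_i+\sum_j a_{ij}f_j.
\]
They span a maximal isotropic subspace of $V$.

\begin{defn}
\label{invdef}
The \emph{inversion graph} of $w\in W_n$ has vertices $-n,\ldots,n$ and the
following edges, where $1\leq i,k\leq n$:
\begin{align*}
\{i,-k\}&\quad\text{if $i<k$ and $w_i>w_k$},\\
\{-i,-k\}&\quad\text{if $i\neq k$ and $w_i+w_k<0$},\\
\{0,-k\}&\quad\text{if $w_k<0$}.
\end{align*}
We let $\fn_w$ be the space of skew-symmetric matrices $(a_{ij})$ such that
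$a_{ij}=0$ unless $\{i,j\}$ is an edge.
\end{defn}

Under the identification of $\mathfrak{so}_{2n+1}$ with skew-symmetric
matrices, the edges correspond to the positive roots which $w$ makes negative.

\subsection{The tower $\cM_w$}
\label{tower}
List the positions as $k_1,\ldots,k_n$, so that $w_{k_1}>\cdots>w_{k_n}$. Let
$h$ be the number of positive entries of $w$, and put
\[
p_r:=\#\{i\ |\ w_i>|w_{k_r}|\}.
\]
Then $p_r=r-1$ for $r\leq h$, and $h\geq p_{h+1}\geq\cdots\geq p_n$. Set
$J_r:=\{0,\pm k_1,\ldots,\pm k_r\}$ and
\[
V_r:=\langle e_i,f_i\ |\ i\in J_r\rangle,\quad
U_r:=\langle e_{k_j},f_{-k_j}\ |\ j\leq r\rangle,\quad
U'_r:=\langle f_{k_j},e_{-k_j}\ |\ j\leq r\rangle.
\]
The spaces $U_r$ and $U'_r$ are isotropic and dual to each other. We use the
same symbols for vector spaces and the corresponding trivial bundles.

For $0\leq r\leq n$ we construct a smooth projective variety $M_r=M_r(w)$,
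with a maximal isotropic subbundle $\La\subset V_r$ and two flags of
subbundles
\[
0=S_{n+1}\subset S_n\subset\cdots\subset S_1\subset\La,\qquad
0=T_0\subset T_1\subset\cdots\subset T_{\min(r,h)}\subset V_r.
\]
Here $\rk S_a=\#\{j\leq r\ |\ k_j\geq a\}$ and $\rk T_j=j$. The following
conditions will hold, with all sums direct in every fiber.
\begin{itemize}
\item[(i)] If $r\leq h$, then $S_1\subset U_r$, $T_r=S_1^\perp\cap U'_r$, and
$\La=S_1\oplus T_r\oplus\langle e_0\rangle$.
\item[(ii)] If $r>h$, then $S_1\oplus T_{p_r}\subset\La$.
\end{itemize}

Let $M_0$ be a point, with $\La=\langle e_0\rangle$. Given $M_{r-1}$, write
$k:=k_r$ and $F:=\langle f_{-k}\rangle$, and set
\[
N:=\begin{cases}
T_{p_r}\oplus\langle e_0\rangle & \text{if $w_k>0$},\\
T_{p_r} & \text{if $w_k<0$}.
\end{cases}
\]
By (i) and (ii), $S_1\oplus N$ is a subbundle of $\La$. Define
$M_r\to M_{r-1}$ to be the variety of hyperplanes
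\[
H_a\subset S_a\oplus F\quad(1\leq a\leq k),\qquad I\subset\La\oplus F
\]
such that
\begin{equation}
\label{step}
S_k=H_k\subset H_{k-1}\subset\cdots\subset H_1
\quad\text{and}\quad H_1\oplus N\subset I.
\end{equation}
This is a tower of projective bundles. For $a<k$, the hyperplane $H_a$ ranges
over $\bP^\vee((S_a\oplus F)/H_{a+1})$, whose fibers have dimension
$\rk(S_a/S_{a+1})$. The hyperplane $I$ ranges over
$\bP^\vee((\La\oplus F)/(H_1\oplus N))$, whose fibers have dimension
$r-\rk N=\max(0,-w_k)$. Therefore
\begin{equation}
\label{reldim}
\dim M_r-\dim M_{r-1}=\#\{i<k\ |\ w_i>w_k\}+\max(0,-w_k).
\end{equation}

Put $L_r:=(\La\oplus F)/I$. The bundle $\La\oplus F$ is maximal isotropic in
$V_{r-1}\oplus\langle e_{-k},f_{-k}\rangle$. Within this space, $I^\perp/I$ is
nondegenerate of rank two and contains the isotropic line bundle $L_r$. Hence
$I$ lies in exactly one other maximal isotropic subbundle $\La'$, and
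$\La'/I\cong L_r^*$. The new bundles on $M_r$ are
\[
\La^+:=\La'\oplus\langle e_k\rangle,\qquad
S_a^+:=\begin{cases}
H_a\oplus\langle e_k\rangle & \text{if $a\leq k$},\\
S_a & \text{if $a>k$}.
\end{cases}
\]
The superscript $+$ is used only when we compare two consecutive stages. The
bundles $T_j$ already defined are pulled back. If $r>h$, then (ii) follows
from (\ref{step}).

If $r\leq h$, then $I=H_1\oplus T_{r-1}\oplus\langle e_0\rangle$. Define $T_r$
to be the annihilator of $H_1\subset U_{r-1}\oplus F$ in the dual space
$U'_{r-1}\oplus\langle e_{-k}\rangle$. It has rank $r$ and contains $T_{r-1}$.
The bundle $H_1\oplus T_r\oplus\langle e_0\rangle$ is maximal isotropic and
contains $I$. It differs from $\La\oplus F$ in every fiber, because it meets
$U_{r-1}\oplus F$ in $H_1$ and not in $S_1\oplus F$. It therefore equals
$\La'$. This proves (i), and shows that $T_r/T_{r-1}\cong L_r^*$.

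Set $Q_a:=(S_a\oplus F)/H_a$. In the Grothendieck group, modulo trivial
bundles, we obtain
\begin{equation}
\label{Kclasses}
[\La^+]=[\La]-[L_r]+[L_r^*],\qquad
[T_j]=\sum_{i\leq j}[L_i^*],\qquad
[S_a^+]=\begin{cases}[S_a]-[Q_a] & \text{if $a<k$},\\
[S_a] & \text{if $a\geq k$}.\end{cases}
\end{equation}

\begin{defn}
The \emph{inversion variety} of $w$ is $\cM_w:=M_n(w)$.
\end{defn}

\begin{prop}
\label{openprop}
The variety $\cM_w$ is smooth, projective, and irreducible of dimension
$\ell(w)$. It has an open subset isomorphic to $\fn_w$, over which $\La$ is
spanned by all the rows $v_i$, and $S_a$ by the rows $v_i$ with $i\geq a$.
\end{prop}
\begin{proof}
The first statement follows from the construction, (\ref{length}), and
(\ref{reldim}). Let $M_r^\circ\subset M_r$ be the open set where
$F\not\subset I$ at each of the first $r$ steps. We prove by induction that
$M_r^\circ$ is the space of principal submatrices on $J_r$ of the elements of
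$\fn_w$, with $\La$ and the $S_a$ spanned by the stated rows of the submatrix.

Assume this through stage $r-1$, and let $k=k_r$ and $p=p_r$. At stage $p$,
the rows $v_{-k_1},\ldots,v_{-k_p}$ lie in $U'_p$, so they span $T_p$ by (i).
These rows are the same at stage $r-1$. Indeed, $w_{k_1},\ldots,w_{k_p}$
exceed $|w_{k_j}|$ for $p<j<r$, so no edge joins $-k_1,\ldots,-k_p$ to
$J_{r-1}\smallsetminus J_p$. It follows from Definition \ref{invdef} that
$S_k\oplus N$ is spanned by those rows $v_i$, $i\in J_{r-1}$, for which $i$ is
not adjacent to $-k$.

A hyperplane $I$ which does not contain $F$ is the graph of a linear form
$v_i\mapsto a_{i,-k}$ on $\La$. It determines $H_a=I\cap(S_a\oplus F)$, and
(\ref{step}) says precisely that the form vanishes on $S_k\oplus N$. The new
coordinates are thus the $a_{i,-k}$ with $i\in J_{r-1}$ adjacent to $-k$. The
rows of the enlarged skew-symmetric matrix on $J_{r-1}\cup\{-k\}$ span a
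maximal isotropic space containing $I$ but not $F$, which must be $\La'$.
Finally, the vertex $k$ has no neighbor in $J_r$, so its row is $e_k$.
\end{proof}

\section{Divided differences and Segre polynomials}
\label{ddseg}

For $w\in W_n$, define the \emph{Segre polynomial}
\[
\Phi_w:=\int_{\cM_w}\ \prod_{j\geq 1}s_{z_j}(\La)\prod_{a=1}^n s_{x_a}(S_a).
\]

\subsection{The type A recursions}

\begin{prop}
\label{ddprop}
If $1\leq i<n$ and $w_i>w_{i+1}$, then $\partial_i^x\Phi_w=\Phi_{ws_i}$.
\end{prop}
\begin{proof}
Let $w':=ws_i$. The sequence $(k_r)$ for $w'$ is obtained from that for $w$ by
exchanging $i$ and $i+1$, and the numbers $h$ and $p_r$ are the same. Let
$r_0$ be the step which treats the value $w_{i+1}$. At any stage, call $\La$,
the $T_j$, and the $S_a$ with $a\neq i+1$ the \emph{coarse} bundles. At the
stages $r\geq r_0$, the quotient $S_i/S_{i+1}$ is a line bundle, and we set
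$\mu:=-c_1(S_i/S_{i+1})$.

We claim that for every $r\geq r_0$ and every polynomial $P$ in the Chern
classes of the coarse bundles,
\begin{equation}
\label{claim}
\int_{M_r(w)}\mu P=\int_{M_r(w')}P
\qquad\text{and}\qquad
\int_{M_r(w')}\mu P=0.
\end{equation}

At a stage $r<r_0$, the bundle $S_{i+1}$ coincides with $S_i$ or with
$S_{i+2}$, so it carries no additional information. The isometry of $V$ which
exchanges the indices $\pm i$ with $\pm(i+1)$ therefore identifies $M_r(w)$
with $M_r(w')$, step by step, and matches their coarse bundles.

Consider step $r_0$. For $w'$ we have $k=i$, so that
$S_i^+/S_{i+1}^+\cong\langle e_i\rangle$ and $\mu=0$. For $w$ we have $k=i+1$.
The first choice in (\ref{step}) is then that of the line
\[
H_i/S_{i+1}\subset (S_i/S_{i+1})\oplus F,
\]
and this line is isomorphic to $S_i^+/S_{i+1}^+$. Its projection to $F$
vanishes transversally along the divisor $D$ where $H_i=S_i$. Hence
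$\mu=[D]$. On $D$, the remaining choices $H_{i-1},\ldots,H_1,I$ are exactly
those of step $r_0$ for $w'$. This identifies $D$ with $M_{r_0}(w')$,
compatibly with the coarse bundles, and proves (\ref{claim}) for $r=r_0$.

Now let $r>r_0$, so that $k=k_r\notin\{i,i+1\}$. For either of $w$ and $w'$,
factor the projection as
\[
M_r\xrightarrow{\ \rho\ }B_r\xrightarrow{\ \pi\ }M_{r-1},
\]
where $B_r$ is defined by omitting $H_{i+1}$ from (\ref{step}). If $k<i$, then
$B_r=M_r$. The map $\rho$ is birational, and the coarse bundles of stage $r$
are defined on $B_r$. The map $\pi$ is a tower of projective bundles, built
from the coarse bundles of stage $r-1$ by the same recipe for $w$ and $w'$. By
(\ref{push}) and (\ref{Kclasses}), $P':=\pi_*P$ is a polynomial in the Chern
classes of those bundles, and it is the same polynomial for $w$ and $w'$.

We next check that $\rho_*\mu^+=\mu$. This is clear if $k<i$. If $k>i+1$, then
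\[
\mu^+=\mu+c_1(Q_i)-c_1(Q_{i+1}).
\]
In this case $\rho$ is a smooth base change of the map in Lemma \ref{forget}
for
\[
E'=(S_{i+1}\oplus F)/H_{i+2}\ \subset\ E=(S_i\oplus F)/H_{i+2}.
\]
Since $E'$ has rank two, the lemma gives $\rho_*c_1(Q_{i+1})=c_1(Q_i)$, as
required. The projection formula now yields
\[
\int_{M_r}\mu^+P=\int_{M_{r-1}}\mu P'\qquad\text{and}\qquad
\int_{M_r}P=\int_{M_{r-1}}P',
\]
so (\ref{claim}) follows by induction on $r$.

Finally, let $\Omega$ be obtained from the integrand of $\Phi_w$ by replacing
$s_{x_{i+1}}(S_{i+1})$ with $s_{x_{i+1}}(S_i)$. Then $\Omega$ is symmetric in
$x_i,x_{i+1}$ and involves only coarse bundles. The original integrand equals
$(1-x_{i+1}\mu)\Omega$. Using (\ref{claim}) with $r=n$, we obtain
\[
\partial_i^x\Phi_w=\int_{\cM_w}\mu\,\Omega=\int_{\cM_{w'}}\Omega
=\int_{\cM_{w'}}(1-x_{i+1}\mu)\,\Omega=\Phi_{w'}.\qedhere
\]
\end{proof}

\subsection{The decreasing case}

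\begin{prop}
\label{decseg}
If $w\in W_n$ is decreasing, then $\Phi_w=\CS_w(Z;X)$.
\end{prop}
\begin{proof}
Here $k_r=r$ for all $r$. Let $\tau_k:=c_1(L_k)$, and let $\theta_{a,k}$ be
the class $c_1(Q_a)$ from step $k$. By (\ref{Kclasses}), that step multiplies
$s_z(\La)$ by $(1+z\tau_k)/(1-z\tau_k)$, and it multiplies $s_x(S_a)$ by
$1+x\theta_{a,k}$ when $a<k$. Thus
\begin{equation}
\label{integrand}
\Phi_w=\int_{\cM_w}\ \prod_{k=1}^n
\Bigl(q(\tau_k)\prod_{a<k}(1+x_a\theta_{a,k})\Bigr).
\end{equation}

Fix $k$ and let $\pi:M_k\to M_{k-1}$ be the projection. On $M_{k-1}$ we have
$\rk S_a=k-a$ for $a\leq k$, and $E:=(\La\oplus F)/N$ has rank $d_k+1$. We
claim that for any power series $g$ with coefficients pulled back from
$M_{k-1}$,
\begin{equation}
\label{onestep}
\pi_*\Bigl(g(\tau_k)\prod_{a<k}(1+x_a\theta_{a,k})\Bigr)
=[t^{d_k}]\ g(t)\,s_{-1/t}(E)\prod_{a<k}(1+x_at).
\end{equation}

To see this, note that $H_k=0$, and forget $H_{k-1},H_{k-2},\ldots,H_1$ in
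turn. Suppose that, when the turn of $H_a$ comes, the class depends on $H_a$
only through the factor
\[
\prod_{a\leq b<k}(1+x_b\theta_{a,k}).
\]
This is so for $a=k-1$. The factor has degree $k-a$ in $\theta_{a,k}$, whereas
$S_a\oplus F$ has rank $k-a+1$. If $a>1$, Lemma \ref{forget} for
$S_a\oplus F\subset S_{a-1}\oplus F$ shows that pushing forward replaces
$\theta_{a,k}$ by $\theta_{a-1,k}$, so the supposition holds for $a-1$. If
$a=1$, the lemma for $S_1\oplus F\subset E$ replaces $\theta_{1,k}$ by
$\tau_k$. We arrive at the class $g(\tau_k)\prod_{a<k}(1+x_a\tau_k)$ on
$\bP^\vee(E)$, and (\ref{push}) gives (\ref{onestep}).

Modulo trivial bundles, (\ref{Kclasses}) shows that
\[
[E]=\sum_{p_k<j<k}[L_j^*]-\sum_{j<k}[L_j].
\]
For $j<k$, the inequality $j>p_k$ is equivalent to $w_j+w_k<0$. Hence
\[
s_{-1/t}(E)=\prod_{j<k}(1-\tau_j/t)
\prod_{\substack{j<k\\ w_j+w_k<0}}(1+\tau_j/t)^{-1}.
\]
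This expression involves the earlier steps only through the classes $\tau_j$.
We may therefore apply (\ref{onestep}) to (\ref{integrand}) for
$k=n,n-1,\ldots,1$, using the variable $t_k$ at step $k$. The result is
\[
\Phi_w=[t^d]\ K_w(t)\prod_{k=1}^n\Bigl(q(t_k)\prod_{a<k}(1+x_at_k)\Bigr),
\]
which is (\ref{deceq}) with $Y=0$.
\end{proof}

\subsection{Schubert polynomials as Segre polynomials}

\begin{thm}
\label{mainthm}
For every $w\in W_n$, we have
\[
\CS_w(Z;X)=\int_{\cM_w}\ \prod_{j\geq 1}s_{z_j}(\La)\prod_{a=1}^n s_{x_a}(S_a).
\]
\end{thm}
\begin{proof}
We use descending induction on $\ell(w)$. If $w$ is decreasing, apply
Proposition \ref{decseg}. Otherwise $w_i<w_{i+1}$ for some $i\in[1,n-1]$, and
$ws_i$ is longer than $w$. Proposition \ref{ddprop} and (\ref{dd}) give
\[
\Phi_w=\partial_i^x\Phi_{ws_i}=\partial_i^x\CS_{ws_i}=\CS_w.\qedhere
\]
\end{proof}

\begin{example}
Let $w=(2,\ov{1})$. The inversion graph has the edges $\{1,-2\}$ and
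$\{0,-2\}$, and $\cM_w$ is the blow-up of $\bP^2$ at a point. The class
$\tau_2$ is the pullback of a line, and $\theta_{1,2}$ is the class of a fiber
of the ruling. We obtain
\[
\CS_w=\int_{\cM_w}q(\tau_2)(1+x_1\theta_{1,2})=q_2+q_1x_1,
\]
which is the theta polynomial of level one indexed by the partition $(2)$.
\end{example}

\section{Lorentzian polynomials and reduced words}
\label{apps}

\subsection{The Lorentzian property}
Let $\epsilon_1,\epsilon_2,\ldots$ be the standard unit vectors. A set $A$ of
nonnegative integer vectors is \emph{M-convex} if, whenever $\al,\beta\in A$
and $\al_i>\beta_i$, there is a $j$ with $\al_j<\beta_j$ and
$\al-\epsilon_i+\epsilon_j\in A$. A homogeneous polynomial of degree $d$ with
nonnegative coefficients is \emph{Lorentzian} if its support is M-convex and
each of its partial derivatives of order $d-2$ is a quadratic form with at
most one positive eigenvalue.

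We need two results of \cite{BrH}. First, partial derivatives of Lorentzian
polynomials are Lorentzian. Second \cite[Thm.\ 4.6]{BrH}, if $D_1,\ldots,D_l$
are nef divisors on an irreducible projective variety $P$ of dimension $e$,
then the volume polynomial
\[
\frac{1}{e!}\int_P(u_1D_1+\cdots+u_lD_l)^e
\]
is Lorentzian.

Fix $m\geq 0$, set $z_j=0$ for $j>m$, and write
\[
u=(u_1,\ldots,u_{m+n}):=(z_1,\ldots,z_m,x_1,\ldots,x_n).
\]

\begin{thm}
\label{lorthm}
Let $w\in W_n$. There is a monomial $u^\gamma$ such that
$\Nor(u^\gamma\CS_w)$ is the volume polynomial of base point free divisors on
a smooth irreducible projective variety. The polynomials $\Nor(\CS_w)$ and
$\Nor(\BS_w)$ are Lorentzian.
\end{thm}
\begin{proof}
Let $E_1,\ldots,E_{m+n}$ be the bundles $\La,\ldots,\La,S_1,\ldots,S_n$ on
$\cM_w$, with $\La$ repeated $m$ times, and put $\gamma_i:=\rk E_i$. Let $P$
be the fiber product over $\cM_w$ of the bundles of lines
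$\bP(E_i\oplus\cO)$. It is smooth, irreducible, and projective. Let $D_i$ be
the class of $\cO(1)$ on the $i$-th factor. This line bundle is generated by
global sections, because $E_i\oplus\cO$ is a subbundle of a trivial bundle.
For any nonnegative integer vector $\beta$, we have
\[
\int_P\prod_iD_i^{\beta_i}=\int_{\cM_w}\prod_is_{\beta_i-\gamma_i}(E_i),
\]
where Segre classes with negative index are zero. By Theorem \ref{mainthm},
this number is the coefficient of $u^\beta$ in $u^\gamma\CS_w$. The volume
polynomial of the $D_i$ is therefore $\Nor(u^\gamma\CS_w)$. Its derivative
$(\partial/\partial u)^\gamma$ equals $\Nor(\CS_w)$, which is thus Lorentzian.
Finally, $\BS_w$ is a positive multiple of $\CS_w$.
\end{proof}

Every theta polynomial equals $\CS_w$ for a Grassmannian element $w$
\cite{BKT}, and the type C Stanley function is $F_w(Z):=\CS_w(Z;0)$. Setting
variables equal to zero preserves the Lorentzian property. We therefore obtain
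the following result.

\begin{cor}
For every $k\geq 0$ and every $k$-strict partition $\la$, the normalized theta
polynomial $\Nor({}^k\Theta_\la(z_1,\ldots,z_m;x_1,\ldots,x_k))$ is
Lorentzian. So is $\Nor(F_w(z_1,\ldots,z_m))$, for every signed permutation
$w$.
\end{cor}

Taking $k=0$ gives the Schur $Q$-polynomials. Taking $m=0$ and $w$ an unsigned
permutation in Theorem \ref{lorthm} gives the type A Schubert polynomial
$\AS_w$.

The general properties of Lorentzian polynomials
\cite[Thm.\ 2.30 and Prop.\ 4.4]{BrH} have these consequences.

\begin{cor}
Write $\CS_w=\sum_\al a_\al u^\al$, and assume that this polynomial is
nonzero.
\begin{itemize}
\item[(a)] The set $\{\al\ |\ a_\al\neq 0\}$ is M-convex. In particular, it
contains every lattice point of its convex hull.
\item[(b)] We have
$a_\al^2\geq a_{\al+\epsilon_i-\epsilon_j}\,a_{\al-\epsilon_i+\epsilon_j}$
for all $\al$ and all $i,j\in[1,m+n]$.
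\item[(c)] The function $\log\Nor(\CS_w)$ is concave on the positive orthant.
\end{itemize}
\end{cor}

\subsection{Stanley functions as homology classes}
Let $\OG$ be the component of the variety of maximal isotropic subspaces of
$V$ which contains $\langle e_{-n},\ldots,e_n\rangle$. The skew-symmetric
matrices form an open cell in $\OG$. On this cell, the spinor embedding is
given by the Pfaffians of all principal submatrices of even size. Let
$\ov{\fn}_w$ be the closure of $\fn_w$ in $\OG$.

The Schubert classes $\sigma_\la$ of $\OG$ are indexed by the strict
partitions $\la$ with $\la_1\leq 2n$, and $\sigma_1$ is the hyperplane class
of the spinor embedding. Put $\sigma_\la:=0$ if $\la_1>2n$. By a theorem of
Pragacz \cite[\S 6]{Pr}, there is a ring homomorphism
$\Gamma\otimes\Q\to\HH^*(\OG,\Q)$ which sends $q_p$ to $c_p(\La^*)$ and the
Schur $P$-function $P_\la$ to $\sigma_\la$. Here $\La$ is the tautological
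subbundle.

\begin{thm}
\label{stanthm}
For every $w\in W_n$, we have
\[
F_w(Z)=\sum_\la\Bigl(\int_{\ov{\fn}_w}\sigma_\la\Bigr)Q_\la(Z).
\]
The degree of $\ov{\fn}_w$ in the spinor embedding is the number of reduced
words of $w$.
\end{thm}
\begin{proof}
By Proposition \ref{openprop}, the bundle $\La$ on $\cM_w$ defines a
birational morphism $\cM_w\to\ov{\fn}_w$. Since $V/\La\cong\La^*$, we have
$s_z(\La)=c_z(\La^*)$. Theorem \ref{mainthm} therefore gives
\begin{equation}
\label{stan}
F_w(Z)=\int_{\ov{\fn}_w}\prod_jc_{z_j}(\La^*).
\end{equation}
Applying Pragacz's homomorphism to the Cauchy identity \cite[III.8]{Mac} shows
that the integrand is $\sum_\la\sigma_\la Q_\la(Z)$. This proves the first
assertion.

Let $\ell=\ell(w)$. By the definition of $F_w$ as a sum over reduced words
\cite{BH}, the coefficient of $z_1\cdots z_\ell$ in $F_w$ is $2^\ell$ times
the number of reduced words of $w$. By (\ref{stan}), it also equals
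$\int_{\ov{\fn}_w}(2\sigma_1)^\ell$.
\end{proof}

\begin{example}
The inversion graph of $w=(\ov{1},\ov{2})$ is the triangle on $\{0,-1,-2\}$
together with the edge $\{1,-2\}$. Up to sign, the nonzero principal Pfaffians
are $1$, the four matrix entries, and $a_{0,-1}a_{1,-2}$. Thus $\ov{\fn}_w$ is
a quadric in $\bP^5$. Its degree counts the two reduced words $s_0s_1s_0s_1$
and $s_1s_0s_1s_0$.
\end{example}

\begin{remark}
\label{Drem}
Theorem \ref{mainthm} has no literal analogue in type D. The eta polynomial
denoted ${}^2b_2$ in \cite{T1} is the type D Schubert polynomial
\[
(P_1+x_1)(P_1+x_2),\qquad P_1=z_1+z_2+\cdots.
\]
Suppose that a positive multiple $c$ of it had the form (\ref{main}) on an
irreducible projective surface, with $\La$ and $S_1$ subbundles of a trivial
bundle and $S_1/S_2$ a line bundle. The nef classes $A:=s_1(\La)$ and
$B:=s_1(S_1)$ would satisfy $A^2=2c$, $AB=c$, and
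\[
B^2=s_2(S_1)+s_1(S_1)s_1(S_2)-s_2(S_2)=c.
\]
This contradicts the Hodge index inequality $(AB)^2\geq A^2B^2$. The
normalization of this particular polynomial is nevertheless Lorentzian. I do
not know whether Theorem \ref{lorthm} extends to type D, or to the double
polynomials $\CS_w(Z;X,Y)$.
\end{remark}

\end{document}
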